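# Knots whose boundary slopes have diameter less than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_K$ be the diameter of the set of strict boundary slopes of a meridionally small knot $K$ in a closed orientable 3-manifold $\Sigma$. By work of Culler, Klaff and Shalen, $d_K\ge2$ when $\pi_1(\Sigma)$ is cyclic, except for generalized iterated torus knots. We remove the assumption that $\pi_1(\Sigma)$ is cyclic. If $\Sigma$ is any non-Haken manifold and $\delta<2$, then only finitely many meridionally small knots in $\Sigma$ have $d_K\le\delta$, apart from iterated cables of knots with Seifert fibered exterior. With the same exceptions, $d_K\ge2$ for every null-homotopic meridionally small knot in every $\Sigma$.

## Introduction

Consider a knot $K$ in a closed, connected, orientable 3-manifold $\Sigma$. If its exterior is irreducible and its meridian is not a strict boundary slope, then its strict boundary slopes form a finite set of rational numbers. The diameter $d_K$ of this set does not depend on the framing. (Definitions are collected below.)

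Culler and Shalen [8] proved that $d_K\ge2$ if $\pi_1(\Sigma)$ is cyclic and $K$ is neither round nor a cable. Klaff and Shalen [16] extended this to all knots in such manifolds other than generalized iterated torus knots. Dunfield [9] studied the case of equality. Ishikawa, Mattman and Shimokawa [15] bounded the diameter below in terms of the Culler–Shalen norms of exceptional slopes.

The hypothesis on $\pi_1(\Sigma)$ cannot simply be omitted. The strict boundary slopes of the figure-eight knot are $\pm4$, and its $p/q$ surgery is non-Haken for $p/q\ne0,\pm4$ [14, 22]. The core of that surgery has
$$d_K=\frac{8}{|p^2-16q^2|},$$
which can be arbitrarily small. So a hyperbolic knot with $d_K<2$ certifies that $\pi_1(\Sigma)$ is not cyclic, and one would like to know how common such knots are in a given manifold.

We show that they are rare. Theorem B says that a non-Haken manifold contains only finitely many knots with $d_K\le\delta<2$, outside an explicit class that is empty when the manifold is hyperbolic. Thus the constant 2 is, asymptotically, a feature of all non-Haken manifolds. Theorem A says that for null-homotopic knots the inequality $d_K\ge2$ holds exactly, in every closed orientable 3-manifold.

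As in [6, 8], we compare the zeros of trace functions on a curve of characters. Boyer and Zhang [1] counted the excess zeros for finite fillings by analysing the local structure of the curve. Here an index computation (Lemma 3.4) bounds the excess in terms of $\Sigma$ alone, with no assumption of smoothness or reducedness. A knot of small diameter therefore has an eigenvalue curve of bounded degree. Exactness of the volume form [4] then bounds the coefficients of that curve, and finiteness follows from the Jørgensen–Thurston theorem.

Two questions are left open. We do not know whether Theorem B holds with the condition $d_K<2$ in place of $d_K\le\delta$. Nor do we decide whether every hyperbolic non-Haken manifold contains a knot with $d_K<2$.

We first fix terminology, which largely follows [16]. Manifolds and maps are piecewise linear.

**0.1.** A surface in an irreducible orientable 3-manifold is *essential* if it is nonempty, two-sided, properly embedded and $\pi_1$-injective, and no component is a sphere or is boundary-parallel. A connected essential surface is a *semifiber* if it is the fiber of a fibration over the circle, or if it splits the manifold into two twisted $I$-bundles. An essential surface is *strict* if none of its components is a semifiber.

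**0.2.** We write $V(K)$ for a regular neighborhood of $K$ and $M(K)$ for the exterior. A *framing* is a basis $(\mu,\lambda)$ of $H_1(\partial M(K))$ in which $\mu$ is a meridian. The slope of $a\mu+b\lambda$ has numerical value $-a/b$.

The knot is *meridionally small* if $M(K)$ is irreducible and no strict essential surface in it has meridional boundary. The strict boundary slopes then form a finite subset of $\mathbb Q$ [13], with diameter $d_K$. We put $d_K=-\infty$ if this set is empty.

Two knots are *equivalent* if a homeomorphism of $\Sigma$ carries one to the other.

**0.3.** A knot is *round* if its exterior has a solid torus as a connected summand. A *$q$-strand cabling* of $K_1$, where $q\ge2$, is a simple closed curve on $\partial V(K_1)$ having geometric intersection number $q$ with the meridian.

We call a knot *elementary* if it arises from a knot with Seifert fibered exterior by a finite, possibly empty, sequence of cablings.

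**0.4.** Suppose that a meridionally small knot $K$ is a $q$-strand cabling of a nonround knot $K_1$. We use two results of Klaff and Shalen.

(a) The knot $K_1$ is meridionally small, and $d_K\ge q^2d_{K_1}$ [16, Theorem A].

(b) There is a bijection from slopes on $\partial M(K_1)$ to slopes on $\partial M(K)$, given numerically by $r\mapsto\pm q^2r+u$ for a constant $u$. It sends strict boundary slopes to strict boundary slopes. It also matches the slopes of the Seifert fibers on the two boundary tori of the cable space between $V(K)$ and $V(K_1)$ [16, Lemmas 2.3, 3.2 and 3.3].

**0.5.** We call $\Sigma$ *non-Haken* if it is closed, connected, orientable and irreducible, and contains no essential surface.

For a finitely generated group $G$, let $\mathcal A(G)$ be the commutative $\mathbb Q$-algebra with generators $t_g$, for $g\in G$, and relations
$$t_1=2,\qquad t_gt_h=t_{gh}+t_{gh^{-1}}.$$
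It is finitely generated, and its homomorphisms to $\mathbb C$ are the $SL_2(\mathbb C)$-characters of $G$ [2, 18].

For non-Haken $\Sigma$, define $N(\Sigma)$ to be the maximum of $\dim_{\mathbb Q}\mathcal A(G)$ as $G$ ranges over the central extensions of $\pi_1(\Sigma)$ by groups of order at most 2.

This number is finite. There are finitely many such $G$, because $H^2(\pi_1(\Sigma);\mathbb Z/2)$ is finite. If one of them had infinitely many characters, it would act on a tree without inversions and without a fixed vertex [7]. The group $\pi_1(\Sigma)$ would act in the same way on the subtree fixed by the central subgroup, and $\Sigma$ would contain an essential surface.

Here are the results.

**Theorem A.** *Let $K$ be a meridionally small knot in a closed, connected, orientable 3-manifold $\Sigma$. Suppose that $K$ represents an element of finite order $h$ in $\pi_1(\Sigma)$. Then either (i) $d_K\ge2/h$ or (ii) $K$ is elementary. In particular, a null-homotopic, non-elementary, meridionally small knot has $d_K\ge2$.*

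**Theorem B.** *Let $\Sigma$ be non-Haken.*

1. *For every $\delta<2$ there are, up to equivalence, only finitely many non-elementary meridionally small knots $K\subset\Sigma$ with $d_K\le\delta$.*
2. *Every non-elementary meridionally small knot $K\subset\Sigma$ satisfies $d_K>1/(8N(\Sigma)^2)$.*

Sections 1–4 treat knots whose exterior has a hyperbolic piece adjacent to the boundary. Both theorems are completed in Section 5.

A hyperbolic manifold is not a Dehn filling of a Seifert fibered space, so it contains no elementary knots. Its mapping class group is finite, by Mostow rigidity and [11]. Theorem B therefore gives:

**Corollary C.** *Let $\Sigma$ be a hyperbolic non-Haken manifold, and let $\delta<2$. Only finitely many isotopy classes of meridionally small knots in $\Sigma$ have $d_K\le\delta$.*

## 1 Surfaces dual to an action on a tree

This section recalls the construction of dual surfaces [7, 21], in a form that allows surgery along a punctured disk. Let $Y$ be a compact, connected, orientable, irreducible 3-manifold bounded by incompressible tori. Let $\Gamma=\pi_1(Y)$ act without inversions on a tree.

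**1.1.** Let $S\subset Y$ be a two-sided properly embedded surface, possibly empty. Its preimage cuts the universal cover of $Y$ into *regions*. We call $S$ *dual* to the action if the regions can be labelled equivariantly by vertices of the tree, so that neighboring regions have equal or adjacent labels.

In that case the fundamental group of each component of $S$, and of each component of $Y-S$, fixes a vertex. In particular $S$ is nonempty unless $\Gamma$ fixes a vertex.

A dual surface is obtained by pulling back the midpoints of edges under an equivariant map from the universal cover to the tree. If the fundamental groups of certain boundary tori fix vertices, the map can be taken constant on each lift of those tori. The surface then misses them.

**1.2 Lemma.** *Let $S$ be dual to the action. Let $\Delta\subset Y$ be a compact connected planar surface that meets $S$ exactly in one boundary curve $c$, and has its other boundary curves in $\partial Y$. Suppose that a lift $\widetilde\Delta$ lies in the closure of a region labelled $w$, and that its stabilizer fixes every neighbor of $w$. Then replacing an annular neighborhood of $c$ in $S$ by two parallel copies of $\Delta$ gives another dual surface.*

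*Proof.* The stabilizer of $\widetilde\Delta$ permutes the lifts of $c$ in $\widetilde\Delta$ transitively, and it fixes $w$ and all its neighbors. So the regions lying across these lifts have a common label $w'$, which the stabilizer fixes. Give a product neighborhood of $\widetilde\Delta$ the label $w'$, extend equivariantly, and keep all other labels. ∎

**1.3.** Let $\kappa(S)$ be the sum of the squares of the genera of the components of $S$.

Lemma 1.2 always applies to a compressing disk, and compression does not increase $\kappa$. We may also delete an innermost sphere or boundary-parallel component, by giving the ball or product that it cuts off the label on its other side.

Hence any dual surface $S$ can be converted to a dual surface $S'$ that is essential or empty, with $\kappa(S')\le\kappa(S)$ and $\partial S'\subset\partial S$.

## 2 The curve of a hyperbolic piece

We now express a weighted average of boundary slopes as a ratio of degrees, following [6, 8]. We work over $\mathbb Q$, so that all Galois conjugates of the curve are counted together.

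**2.1.** Let $K$ be meridionally small and nonround. Let $Y$ be the piece of the JSJ decomposition of $M(K)$ that contains $T_0=\partial M(K)$, and let $T_1,\dots,T_k$ be its other boundary tori. Write $Y(\mu)$ for the filling of $T_0$ along the meridian.

Suppose that $k>0$, and that $S$ is a connected essential surface in $Y$ with $\emptyset\ne\partial S\subset T_0$. Then $S$ is a strict essential surface in $M(K)$. Indeed, $S$ misses an essential torus. Such a torus cannot lie in the solid torus cut off by a boundary-parallel annulus, or in the handlebodies complementary to a bounded semifiber.

*In the rest of Sections 2–4, the interior of $Y$ is assumed to be hyperbolic.* We put $\Gamma=\pi_1(Y)$ and identify $\pi_1(T_0)$ with $H_1(T_0)$.

**2.2.** Let $\chi_0$ be the character of a lift of the holonomy to $SL_2(\mathbb C)$. By Thurston's deformation theory [17, 22], the algebraic set of characters that agree with $\chi_0$ on $\pi_1(T_1),\dots,\pi_1(T_k)$ has a one-dimensional component $X_0$ through $\chi_0$. On $X_0$, the trace of every nontrivial element of $\pi_1(T_0)$ is nonconstant. This curve is defined over $\overline{\mathbb Q}$.

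Let $t_g$ be the trace function of $g\in\Gamma$ on $X_0$. Let $R$ be the $\mathbb Q$-algebra generated by these functions, and let $F$ be its field of fractions. Then $R$ is a finitely generated domain of dimension one.

Over a finite extension $E$ of $F$ there is a representation $\rho\colon\Gamma\to SL_2(E)$ with $\operatorname{tr}\rho(g)=t_g$. Enlarging $E$ and conjugating, we arrange that
$$\rho(\alpha)=\operatorname{diag}\bigl(e(\alpha),e(\alpha)^{-1}\bigr)\qquad\text{for }\alpha\in\pi_1(T_0).$$
Put $m=e(\mu)$ and $l=e(\lambda)$.

The representation $\rho$ is faithful. For if $\rho(g)=1$, then $\chi_0(gg')=\chi_0(g')$ for all $g'$. Since the holonomy is irreducible and faithful, $g=1$.

**2.3.** Let $v$ be a discrete valuation of $E$, with valuation ring $\mathcal O_v$ and maximal ideal $\mathfrak p_v$. Through $\rho$, the group $\Gamma$ acts without inversions on the tree of homothety classes of $\mathcal O_v$-lattices in $E^2$.

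A finitely generated subgroup fixes a vertex exactly when all its traces lie in $\mathcal O_v$ [21]. In particular, each of $\pi_1(T_1),\dots,\pi_1(T_k)$ fixes a vertex.

**2.4 Lemma.** *Let $v$ be a discrete valuation of $E$ for which $\Gamma$ fixes no vertex.*

*(a) If $S$ is an essential dual surface with $\emptyset\ne\partial S\subset T_0$, then the slope of $\partial S$ is a strict boundary slope of $K$.*

*(b) If $v(m)$ and $v(l)$ are not both zero, then $v(m)\ne0$, and $v(l)/v(m)$ is a strict boundary slope of $K$.*

*Proof.* For $k>0$, part (a) follows from 2.1. Let $k=0$, and suppose that a component $S_0$ of $S$ is a semifiber. Then $\pi_1(S_0)$ is a nontrivial normal subgroup of $\Gamma$ that fixes a vertex. Its fixed subtree is $\Gamma$-invariant, so it contains the axis of every element that acts hyperbolically.

A matrix fixing such an axis pointwise preserves both eigenlines of the hyperbolic element, and so commutes with it. By faithfulness, a nontrivial element of $\pi_1(S_0)$ commutes with all conjugates of some nontrivial element of $\Gamma$. This is impossible, because nontrivial elements of $\Gamma$ have abelian centralizers and $\Gamma$ has no nontrivial abelian normal subgroup.

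For (b), take an essential dual surface missing $T_1,\dots,T_k$. It meets $T_0$, since $\pi_1(T_0)$ fixes no vertex. A boundary curve $a\mu+b\lambda$ does fix a vertex, so $av(m)+bv(l)=0$. By (a) its slope is strict, and hence is not the meridian. So $b\neq0$, $v(m)\ne0$, and $-a/b=v(l)/v(m)$. ∎

Part (b) applies to every discrete valuation, since $\Gamma$ fixes no vertex if $v(m)$ or $v(l)$ is nonzero. In particular,
$$v(m)=0\ \Longrightarrow\ v(l)=0. \tag{2.4.1}$$

**2.5.** A *place* of $E$ or $F$ is a discrete valuation onto $\mathbb Z$ that is trivial on $\mathbb Q$. Its degree is the dimension of its residue field over $\mathbb Q$. A place is *finite* if $R\subset\mathcal O_v$, and *ideal* otherwise.

For $\alpha\in H_1(T_0)$, define
$$\|\alpha\|=\frac1{[E:F]}\sum_v\deg v\cdot|v(e(\alpha))|,$$
where the sum is over the places of $E$.

Both $t_\alpha$ and $e(\alpha)-e(\alpha)^{-1}$ have a pole of order $|v(e(\alpha))|$ at $v$. So for $\alpha\ne0$ we have $\|\alpha\|=[F:\mathbb Q(t_\alpha)]>0$. Thus $\|\cdot\|$ is a norm, a multiple of the Culler–Shalen norm of $X_0$.

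For each place with $v(m)\ne0$, put
$$r_v=\frac{v(l)}{v(m)},\qquad w_v=\frac{\deg v\cdot|v(m)|}{[E:F]\,\|\mu\|}.$$
The $r_v$ are strict boundary slopes, and the weights $w_v$ sum to 1. By (2.4.1), for integers $h$ and $j$ we have
$$\frac{\|h\lambda-j\mu\|}{\|\mu\|}=\sum_v w_v\,|hr_v-j|. \tag{2.5.1}$$
Since $\|\cdot\|$ is a norm, the $r_v$ are not all equal. In particular $d_K>0$.

**2.6 Lemma.** *For every integer $h\ge1$ there is an integer $j$ such that*
$$\|h\lambda-j\mu\|\le\Bigl(\frac12+\frac{h^2d_K^2}{8}\Bigr)\|\mu\|.$$

*Proof.* Choose $c$ with $|hr_v-c|\le hd_K/2$ for all $v$. Write $c=j+\theta$, with $j\in\mathbb Z$ and $0\le\theta<1$. Consider
$$g(r)=(1-\theta)|r-j|+\theta|r-j-1|.$$
Outside $[j,j+1]$ we have $g(r)=|r-c|$. Inside it we have $g(r)=\frac12(1-u^2)+u(r-c)$, where $u=1-2\theta$. In both cases
$$g(r)\le\tfrac12+\tfrac12(r-c)^2.$$
Average this over $r=hr_v$ with weights $w_v$. By (2.5.1), one of $j$ and $j+1$ has the required property. ∎

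## 3 Excess zeros of the meridian

In this section we bound the amount by which $\|\mu\|$ can exceed the norm of another class. Together with Lemma 2.6, this gives the inequalities in Proposition 3.6.

**3.1.** For $\alpha\in\pi_1(T_0)$, let $\alpha^\circ=\rho(\alpha)-\frac12t_\alpha\cdot\mathrm{Id}$ be the traceless part of $\rho(\alpha)$. Then
$$\alpha^\circ=\tau_\alpha\,\mu^\circ,\qquad\text{where}\quad \tau_\alpha=\frac{e(\alpha)-e(\alpha)^{-1}}{m-m^{-1}}.$$
Multiplying by $\rho(\mu)$ and taking traces shows that $\tau_\alpha\in F$.

Fix $\alpha\ne0$, and put
$$p(\alpha)=\frac1{[E:F]}\sum_{v(m)=0}\deg v\cdot\max\{0,-v(\tau_\alpha)\}.$$

Every zero $v$ of $m-m^{-1}$ has $v(m)=0$, and hence $v(e(\alpha))=0$ by (2.4.1). The order of that zero is at most the order of vanishing of $e(\alpha)-e(\alpha)^{-1}$ plus the order of the pole of $\tau_\alpha$. A nonconstant function has as many zeros as poles, so summing gives
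$$\|\mu\|\le\|\alpha\|+p(\alpha). \tag{3.1.1}$$

Suppose that $\tau_\alpha$ has a pole at a place $v$, and that $\pi_1(T_0)$ preserves an $\mathcal O_v$-lattice $\Lambda$. Then $\mu^\circ=\tau_\alpha^{-1}\alpha^\circ$ lies in $\mathfrak p_v\operatorname{End}(\Lambda)$. Therefore
$$\rho(\mu)\text{ acts as a scalar on }\Lambda/\mathfrak p_v\Lambda, \tag{3.1.2}$$
and so $\mu$ fixes every neighbor of the vertex $[\Lambda]$.

The next lemma deals with ideal places. Its proof adapts that of [6, Proposition 1.6.1].

**3.2 Lemma.** *Suppose that $\tau_\alpha$ has a pole at an ideal place $v$ with $v(m)=0$. Then $Y(\mu)$ contains a closed, two-sided, $\pi_1$-injective surface of positive genus, and $\alpha$ is nontrivial in $\pi_1(Y(\mu))$.*

*Proof.* By (2.4.1), every peripheral subgroup fixes a vertex, so there are closed dual surfaces. Choose one, $S$, that minimizes $\kappa$. It is nonempty because $v$ is ideal, and by 1.3 we may take it to be essential in $Y$.

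We claim that $S$ is incompressible in $Y(\mu)$. Otherwise there is a compressing disk $D$ that meets the filling solid torus in meridian disks, of which there is at least one. Put $\Delta=D\cap Y$.

A lift $\widetilde\Delta$ lies in the closure of a region with some label $w$. Each lift of $T_0$ that it meets lies in the same region, so the corresponding conjugate of $\pi_1(T_0)$ fixes $w$. By (3.1.2), the corresponding meridian fixes every neighbor of $w$. These meridians generate the stabilizer of $\widetilde\Delta$.

Lemma 1.2 now gives a dual surface $S'$ with meridional boundary. We have $\kappa(S')<\kappa(S)$, because $\partial D$ is essential on $S$. Simplify $S'$ to an essential dual surface $S''$ as in 1.3. If $S''$ had boundary, Lemma 2.4(a) would show that the meridian is a strict boundary slope. So $S''$ is closed, which contradicts the choice of $S$.

This proves the claim, and the first assertion follows from the loop theorem.

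Let $Y_0$ be the piece containing $T_0$ after cutting $Y$ along $S$. Its fundamental group preserves a lattice $\Lambda$. By the claim, $\pi_1(Y_0(\mu))$ injects into $\pi_1(Y(\mu))$. If $\alpha$ is trivial in the latter group, it is therefore a product of conjugates of $\mu^{\pm1}$ by elements of $\pi_1(Y_0)$.

Let $i$ be the largest integer with $\mu^\circ\in\mathfrak p_v^i\operatorname{End}(\Lambda)$. Then $\rho(\mu)$ is scalar modulo $\mathfrak p_v^i$, and hence so is $\rho(\alpha)$. This gives $\alpha^\circ\in\mathfrak p_v^i\operatorname{End}(\Lambda)$, so $v(\tau_\alpha)\ge0$, a contradiction. ∎

**3.3.** To treat finite places, let $J_\alpha$ be the ideal of $R$ generated by the elements
$$\operatorname{tr}(\alpha^\circ\rho(g))=t_{\alpha g}-\tfrac12t_\alpha t_g\qquad(g\in\Gamma).$$
Write $I=J_\mu$. Then $J_\alpha=\tau_\alpha I$. These ideals are nonzero, since $J_\alpha$ contains $t_\alpha^2-4$.

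**3.4 Lemma.** *The finite places contribute at most $\dim_{\mathbb Q}R/I$ to $p(\alpha)$. They contribute nothing if $J_\alpha\subset I$.*

*Proof.* If $\tau_\alpha I\subset I$, then $\tau_\alpha$ is integral over $R$, and so has no finite pole.

In general, let $B$ be the product of the completed valuation rings of $F$ at the finite poles of $\tau_\alpha$. The element $\varepsilon=1/\tau_\alpha$ belongs to $B$ and is not a zero divisor. The contribution in question is $\dim_{\mathbb Q}B/\varepsilon B$.

Denote by a bar the closure of an image in $B$. Every nonzero ideal of $R$ contains a nonzero ideal of the normalization of $R$, namely its product with the conductor. Hence $\overline R$, $\overline I$ and $\overline J_\alpha$ are open in $B$ and have finite codimension.

From $I=\varepsilon J_\alpha$ we get $\overline I=\varepsilon\overline J_\alpha$. Thus
$$\dim B/\overline I=\dim B/\varepsilon B+\dim B/\overline J_\alpha .$$
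Both $\overline I$ and $\overline J_\alpha$ lie in $\overline R$, so
$$\dim B/\varepsilon B=\dim\overline R/\overline I-\dim\overline R/\overline J_\alpha\le\dim\overline R/\overline I .$$
Finally, $R/I$ maps onto $\overline R/\overline I$, because $\overline I$ is open. ∎

**3.5.** The ring $R/I$ is controlled by the filled manifold. Put $s=\frac12t_\mu$. Modulo $I$ we have $s^2\equiv1$ and $t_{\mu g}\equiv st_g$. Since traces are invariant under cyclic permutation, it follows that
$$t_{g\mu^{\pm1}g'}\equiv s\,t_{gg'}\qquad(g,g'\in\Gamma). \tag{3.5.1}$$
So the class of $t_g$ in $R/I$ depends only on the image of $g$ in
$$G=\Gamma/\langle\!\langle\,\mu^2,\ [\mu,\Gamma]\,\rangle\!\rangle .$$
This group is a central extension of $\pi_1(Y(\mu))$ by a group of order at most 2, and $R/I$ is a quotient of $\mathcal A(G)$.

**3.6 Proposition.** *Let $K$ be meridionally small, with $Y$ hyperbolic.*

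*(a) If $K$ has finite order $h$ in $\pi_1(Y(\mu))$, then $d_K\ge2/h$.*

*(b) If $Y(\mu)$ is a solid torus, then $d_K\ge2$.*

*(c) If $Y=M(K)$ and $\Sigma$ is non-Haken, then*
$$d_K^2\ \ge\ 4-\frac{8N(\Sigma)}{\|\mu\|}.$$
*If in addition $d_K<2$, then some $\tau_\alpha$ has a pole at a finite place.*

*Proof.* In (b) and (c), put $h=1$. In each case let $\alpha=h\lambda-j\mu$ be given by Lemma 2.6. By (3.1.1),
$$h^2d_K^2\ge4-\frac{8p(\alpha)}{\|\mu\|}. \tag{3.6.1}$$
Ideal places contribute nothing to $p(\alpha)$, by Lemma 3.2. In (a) this is because $\alpha$ is trivial in $\pi_1(Y(\mu))$. In (b) and (c) it is because $Y(\mu)$ contains no surface of the kind described there.

In (a), the image of $\alpha$ in $G$ is $\mu^i$ for some $i$. By (3.5.1), $t_{\alpha g}\equiv s^it_g$ and $t_\alpha\equiv2s^i$ modulo $I$. So $J_\alpha\subset I$, and $p(\alpha)=0$ by Lemma 3.4.

In (b), the group $G$ is generated by the central element $\mu$ and an element $\gamma\in\pi_1(T_1)$. On $X_0$ we have $t_\gamma=2\epsilon$ with $\epsilon=\pm1$, and hence $t_{\gamma^i\mu^{i'}}\equiv2\epsilon^is^{i'}$. So $g\mapsto\frac12t_g$ is multiplicative modulo $I$. Again $J_\alpha\subset I$ and $p(\alpha)=0$.

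In (c), Lemma 3.4 and 3.5 give $p(\alpha)\le N(\Sigma)$. If $d_K<2$, then (3.6.1) forces $p(\alpha)>0$, so $\tau_\alpha$ has a finite pole. ∎

## 4 Finiteness for hyperbolic knots

Proposition 3.6(c) bounds $\|\mu\|$ for a hyperbolic knot of small diameter. We now show that this leaves finitely many possibilities for the knot. Throughout the section, $Y=M(K)$ is hyperbolic and $d_K<2$. We put $n=\|\mu\|$, and choose $\lambda$ so that all strict boundary slopes lie in $[-2,2]$.

**4.1.** On $(\mathbb C^*)^2$, with coordinates $(x,y)$, put
$$\eta=\log|y|\,d\arg x-\log|x|\,d\arg y .$$
We use the volume of representations, for which see [4, §4], [9] and [10], and also [3] for continuity. It is a continuous, conjugation-invariant function $\operatorname{Vol}$ on $\operatorname{Hom}(\Gamma,SL_2(\mathbb C))$ with the following properties.

(V1) At a lift of the holonomy, it equals $\pm\operatorname{vol}(M(K))$.

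(V2) Along a smooth path of representations in which $\mu$ and $\lambda$ have eigenvalues $x\ne\pm1$ and $y$ on a common eigenvector, $d\operatorname{Vol}=c\,\eta$. Here $c$ is a nonzero constant, universal up to sign.

(V3) If $\mu$ maps to $\pm\mathrm{Id}$, then $\operatorname{Vol}$ equals the volume of the induced representation $\pi_1(\Sigma)\to PSL_2(\mathbb C)$.

For a closed manifold, the volume of representations is locally constant [20], and so takes only finitely many values.

**4.2.** Let $A(m,y)$ be the monic minimal polynomial of $l$ over $\mathbb Q(m)$, and regard $A$ as a function of $(x,y)$. Let $Z$ be the smooth projective complex curve, possibly disconnected, with ring of rational functions $E\otimes_{\mathbb Q}\mathbb C$. The pair $(m,l)$ maps the components of $Z$ dominantly to the components of the curve $A=0$, and every component of the latter is reached.

Let $Z'\subset Z$ be the cofinite set on which all the $t_g$ are regular. At each point of $Z'$ there is an invariant lattice, so $\rho$ is conjugate near that point to a holomorphic family of representations. Thus $\operatorname{Vol}$ defines a continuous function on $Z'$.

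By (V2), the pullback of $\eta$ to $Z'$ is exact. A multiple of any 1-cycle on the curve $A=0$ that avoids a suitable finite set lifts to $Z'$. Hence $\eta$ has integral zero over all such cycles.

**4.3 Lemma.** *The polynomial $A$ lies in $\mathbb Z[x^{\pm1},y]$. Its degree in $y$ is at most $n$, and the exponents of $x$ lie in $[-2n,2n]$.*

*Proof.* We have $2l=t_\lambda+\tau_\lambda(m-m^{-1})$, so $l\in F(m)$. Also $[F(m):\mathbb Q(t_\mu)]\le2n$ and $[\mathbb Q(m):\mathbb Q(t_\mu)]=2$. This gives the bound on the degree.

For integrality we use $p$-adic valuations as well as places, as Cooper and Long do in [5]. Each prime element of the unique factorization domain $\mathbb Z[m^{\pm1}]$ defines a discrete valuation of $\mathbb Q(m)$ for which $m$ is a unit. By (2.4.1), $l$ is a unit for every extension of this valuation to $E$. So the coefficients of $A$ are integral at every prime element, and lie in $\mathbb Z[m^{\pm1}]$.

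At places above $m=0$ and $m=\infty$, Lemma 2.4(b) gives $|v(l)|\le2|v(m)|$. The coefficients of $A$ are elementary symmetric functions of at most $n$ roots satisfying this estimate, which bounds the exponents of $x$. ∎

Polynomials on whose zero set $\eta$ is exact have been studied by Guilloux and Marché [12]. To bound their coefficients we find a torus on which one monomial dominates, a familiar device in the theory of amoebas [19].

**4.4 Lemma.** *Let $A=\sum c_{a,b}x^ay^b\in\mathbb C[x^{\pm1},y]$ be monic in $y$, with no repeated factor, and with $a^2+b^2\le D^2$ whenever $c_{a,b}\ne0$. Suppose that $\eta$ has integral zero over every 1-cycle on the curve $A=0$ that avoids a certain finite set. Then $|c_{a,b}|\le3\exp(2D^2)$ for all $(a,b)$.*

*Proof.* Choose $\nu_0=(a,b)$ to maximize $|c_\nu|\exp(2|\nu|^2)$. It is enough to show that $|c_{\nu_0}|\le3$.

Put $(\xi,\zeta)=4\nu_0$, and consider the torus on which $\log|x|=\xi$ and $\log|y|=\zeta$. There, the ratio of the modulus of the term indexed by $\nu$ to that of the term indexed by $\nu_0$ is at most $\exp(-2|\nu-\nu_0|^2)$. Now
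$$\sum_{0\ne\nu\in\mathbb Z^2}\exp(-2|\nu|^2)=0.616\ldots<\tfrac23 .$$
So on this torus
$$A=c_{\nu_0}x^ay^b(1+f),\qquad |f|<\tfrac23. \tag{4.4.1}$$
Perturb $\xi$, preserving (4.4.1), so that the circle $\log|x|=\xi$ avoids the branch points of the curve and the projection of the given finite set.

For $x$ on this circle, Rouché's theorem shows that exactly $b$ roots of $A(x,\cdot)$ satisfy $|y|<\exp\zeta$. The remaining roots satisfy $|y|>\exp\zeta$. Let $P(x)$ be their product. As $x$ goes round the circle, these outer roots trace a 1-cycle $\gamma$ on the curve.

Factor $A$ into linear factors in $y$. This writes it as $\pm y^bP(x)$ times a product of terms $1-z$ with $|z|<1$. Comparison with (4.4.1) shows that $P$ has winding number $a$. Hence
$$0=\frac1{2\pi}\int_\gamma\eta=\operatorname{mean}\log|P|-a\xi .$$
By Jensen's formula, the mean of $\log|A|$ over the torus is therefore
$$b\zeta+\operatorname{mean}\log|P|=a\xi+b\zeta .$$
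By (4.4.1), the same mean is at least $\log|c_{\nu_0}|+a\xi+b\zeta-\log3$. Thus $|c_{\nu_0}|\le3$. ∎

**4.5 Proposition.** *Let $\Sigma$ be non-Haken and let $0<\delta<2$. Up to equivalence, only finitely many meridionally small knots in $\Sigma$ with hyperbolic exterior have $d_K\le\delta$. Moreover, each such knot has $d_K>1/(8N(\Sigma)^2)$.*

*Proof.* Fix a choice of $X_0$ for each homeomorphism type of exterior. For a knot as in the statement, Proposition 3.6(c) gives
$$n=\|\mu\|\le\frac{8N(\Sigma)}{4-\delta^2}. \tag{4.5.1}$$
By Lemmas 4.3 and 4.4, the polynomial $A$ belongs to a finite set depending only on $\Sigma$ and $\delta$.

Let $Z_0$ be a component of $Z$ that dominates $X_0$, and choose $z_0\in Z_0$ above $\chi_0$.

By Proposition 3.6(c), some $\tau_\alpha$ has a pole at a finite place $v$ of $E$. The components of $Z$ are Galois conjugate, so there is a point $z_1\in Z_0\cap Z'$ above $v$. Choose a $\Gamma$-invariant lattice at $v$. By (3.1.2), the resulting representation at $z_1$ sends $\mu$ to $\pm\mathrm{Id}$. By (V3), the number $\operatorname{Vol}(z_1)$ belongs to a finite set depending only on $\Sigma$.

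Let $C$ be the normalization of the component of $\{A=0\}\subset(\mathbb C^*)^2$ to which $Z_0$ maps, and let $W$ be a primitive of $\eta$ on $C$. The set $Z_0\cap Z'$ is connected. By (V2) and continuity, $\operatorname{Vol}-cW$ is constant on it.

The images of $z_0$ and $z_1$ are among the finitely many points of $C$ with $x=\pm1$. So $\operatorname{Vol}(z_0)-\operatorname{Vol}(z_1)$ belongs to a finite set determined by $A$.

By (V1), there are now finitely many possibilities for $\operatorname{vol}(M(K))$. Only finitely many hyperbolic 3-manifolds have a given volume, by the Jørgensen–Thurston theorem [22, Chapter 6]. So there are finitely many possibilities for $M(K)$. For each of them, only finitely many classes $\mu$ satisfy (4.5.1). The pair $(M(K),\mu)$ determines $K$ up to equivalence, and the first assertion follows.

For the second, we may assume $d_K<1$. Then $n\le8N(\Sigma)/3$ by Proposition 3.6(c). The denominator of each $r_v$ divides the ramification index of $v$ in $\mathbb Q(m,l)/\mathbb Q(m)$, so it is at most $n$ by Lemma 4.3. Two of the $r_v$ are distinct. Hence
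$$d_K\ge\frac1{n^2}\ge\frac9{64N(\Sigma)^2}>\frac1{8N(\Sigma)^2}.\qquad∎$$

## 5 Satellites, and the proofs of the theorems

It remains to pass from hyperbolic pieces to arbitrary knots. We no longer assume that the piece $Y$ of 2.1 is hyperbolic.

**5.1 Lemma.** *Every meridionally small knot $K\subset\Sigma$ satisfies one of the following.*

*(i) $M(K)$ is Seifert fibered.*

*(ii) $M(K)$ is hyperbolic.*

*(iii) $Y$ is a cable space, and $K$ is a cabling of a nonround knot whose exterior has fewer JSJ pieces.*

*(iv) $Y$ is hyperbolic and $Y(\mu)$ is a solid torus.*

*(v) $\Sigma$ contains an incompressible torus, $\pi_1(Y(\mu))$ injects into $\pi_1(\Sigma)$, and either $Y$ is hyperbolic or $K$ has infinite order in $\pi_1(\Sigma)$.*

*Proof.* A round knot with irreducible exterior satisfies (i). Otherwise $Y$ is Seifert fibered or hyperbolic, by Thurston's hyperbolization theorem. If $Y=M(K)$ we are done, so suppose that $Y$ has other boundary tori.

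By 2.1, no essential surface in $Y$ has nonempty boundary consisting of meridians in $T_0$. This has two consequences.

First, $Y(\mu)$ is irreducible. A reducing sphere meeting the filling torus minimally would give an essential planar surface with meridional boundary.

Second, if $Y$ is Seifert fibered, then $\mu$ is not the fiber slope. Indeed, $Y$ is not $T^2\times I$, so it contains an essential vertical annulus with both boundary curves in $T_0$. The fibration therefore extends over $Y(\mu)$ with $K$ as a fiber.

Suppose that $\partial Y(\mu)$ is compressible. Then $Y(\mu)$ is a solid torus, by irreducibility. If $Y$ is hyperbolic, we have (iv). If $Y$ is Seifert fibered, then $K$ must be a regular fiber in a fibration of the solid torus with one singular fiber, since $Y\ne T^2\times I$. This gives (iii).

Suppose instead that $\partial Y(\mu)$ is incompressible. Then $\Sigma$ is obtained by gluing $Y(\mu)$ and the remaining JSJ pieces along incompressible tori. These tori and pieces are $\pi_1$-injective in $\Sigma$. A fiber of a Seifert fibered space with nonempty boundary has infinite order, so (v) holds. ∎

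*Proof of Theorem A.* Assume that $K$ is not elementary, and use induction on the number of JSJ pieces of $M(K)$. Case (i) of Lemma 5.1 is excluded.

In cases (ii) and (v), $Y$ is hyperbolic and $K$ has order $h$ in $\pi_1(Y(\mu))$, so Proposition 3.6(a) applies. In case (iv), Proposition 3.6(b) gives $d_K\ge2$.

In case (iii), $K$ is a $q$-strand cabling of a non-elementary knot $K_1$, which is meridionally small by 0.4(a). Since $K$ is homotopic to the $q$th power of $K_1$, the order of $K_1$ divides $qh$. By induction and 0.4(a),
$$d_K\ge q^2d_{K_1}\ge q^2\cdot\frac2{qh}>\frac2h.\qquad∎$$

*Proof of Theorem B.* Let $K$ be non-elementary and meridionally small. Case (v) of Lemma 5.1 cannot occur in a non-Haken manifold. Applying case (iii) repeatedly gives meridionally small knots
$$K=K_0,\ K_1,\ \dots,\ K_j .$$
Here $K_{i-1}$ is a $q_i$-strand cabling of the nonround knot $K_i$, and $K_j$ satisfies (ii) or (iv). By 0.4(a),
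$$d_K\ge q_1^2\cdots q_j^2\,d_{K_j}. \tag{5.2}$$

If $K_j$ satisfies (iv), then $d_{K_j}\ge2$ by Proposition 3.6(b). If it satisfies (ii), then either $d_{K_j}\ge1$ or Proposition 4.5 applies. In every case $d_{K_j}>1/(8N(\Sigma)^2)$, and (2) follows from (5.2).

Now suppose that $d_K\le\delta<2$. Then $0<d_{K_i}\le\delta$ for all $i$. So $K_j$ has hyperbolic exterior, and it lies in one of finitely many equivalence classes by Proposition 4.5. The lower bound on $d_{K_j}$, together with (5.2), bounds $j$ and all the $q_i$.

It therefore suffices to show that, for a given $K_i$ and $q_i$, there are finitely many possibilities for $K_{i-1}$.

Fix a framing and a strict boundary slope $r$ of $K_i$. The cable $K_{i-1}$ is determined by its slope $\sigma\in q_i^{-1}\mathbb Z$ on $\partial V(K_i)$, which is the fiber slope of the cable space. That space contains an essential vertical annulus with both boundary curves on $\partial M(K_{i-1})$. By 2.1, this annulus is strict in $M(K_{i-1})$.

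Thus the bijection of 0.4(b) sends both $\sigma$ and $r$ to strict boundary slopes of $K_{i-1}$. It follows that
$$q_i^2\,|\sigma-r|\le d_{K_{i-1}}\le\delta .$$
Only finitely many $\sigma\in q_i^{-1}\mathbb Z$ satisfy this inequality, and (1) is proved. ∎
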